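# The Static Potential of the Dual Gauge Model: Short Strings, Concavity and Cornell Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the classical energy of static color charges in the dual gauge model of long-distance Yang–Mills theory, keeping the full nonlinear dynamics of the monopole fields. For any neutral system of small size $L$ we prove that the ground state is unique and obtain its energy through order $L^3\ln L$. The tension of a short string does not depend on the Higgs masses. It equals $\kappa$ times the Bogomolny tension, where $\sqrt{2/3}<\kappa<5/2-\pi^2/6$. Three nearby quarks obey the $\Delta$-law, with an explicit three-body correction. At all distances the quark–antiquark potential is concave and lies between two explicit Coulomb-plus-linear potentials.

## 1. Introduction

In the dual superconductor picture of confinement, a monopole condensate squeezes the color-electric flux of a quark into a tube [1]. Baker, Ball and Zachariasen realized this picture with an octet of dual potentials coupled to three octets of Higgs fields [2]. Kozlov and Baldicchi [3] quantized that model at lowest order. From a dipole-type propagator they obtained the large-distance potential

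$$P(R)\propto R\,(-12.4+6\ln\tilde\mu R), \tag{1.1}$$

which contains an arbitrary scale $\tilde\mu$. Other analytic formulae freeze the modulus of the Higgs field and need a cutoff [4]. The nonlinear equations have been solved numerically for mesons [2,5] and baryons [6].

The closest earlier work on short distances is that of Gubarev, Polikarpov and Zakharov [7]. They found numerically that the potential of the Abelian Higgs model keeps a linear term as $R\to0$, and they attributed it to the line of Higgs zeros joining the sources. Their fitted slope varies with the ratio of Higgs and vector masses. At equal masses it agrees, within errors, with the long-distance tension.

Our aim is to treat the nonlinear problem analytically, with controlled errors and no symmetry assumption on the fields. We obtain three results.

1. For any neutral system of small size, the ground state is unique and its energy has the expansion (5.8). For a meson this gives (6.1), which proves the linear term found in [7]. It also corrects two conclusions drawn there: the limiting slope is independent of the Higgs mass, and it is more than 14% below the Bogomolny tension.
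2. For a baryon the linear term is exactly half the sum of the meson terms. The first three-body term is given by (6.3).
3. At every separation the meson potential is concave and obeys the bounds (6.5). The convex, superlinear function (1.1) is therefore not the classical potential of the model.

In Sec. 2 we define the energy. In Sec. 3 we solve the massless problem that governs the neighborhood of the sources. Sec. 4 establishes a convexity estimate and uniqueness, and Sec. 5 derives the general expansion. The meson and baryon potentials are treated in Sec. 6. Sec. 7 contains the summary, and the bounds on $\kappa$ are proved in the Appendix.

## 2. The dual Higgs model with static sources

As in [2,3] we keep the Cartan components of the dual potential. There are three complex monopole fields $\phi_i=B_0\psi_i$. They couple to potentials $\mathcal A_i$ whose field strengths $\mathcal B_i$ add up to zero. With $s_i=1-|\psi_i|^2$, the static energy is

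$$2B_0^2\int\Big\{\sum_i|(\nabla-i\mathcal A_i)\psi_i|^2+\frac1{M^2}\sum_i|\mathcal B_i|^2+\frac14|\mathcal Ms|^2\Big\}d^3x , \tag{2.1}$$

$$M^2=6g^2B_0^2,\qquad (\mathcal M^2)_{ij}=\tfrac43\lambda B_0^2\,(11\,\delta_{ij}+7).$$

For $\mathcal A=(gC,-gC,0)$, $\phi_2=\bar\phi_1$ and real $\phi_3$, this is the energy of the reduced Lagrangian of [3]. We do not impose that ansatz. The positive matrix $\mathcal M$ has a singlet eigenvalue $m_S$ and a doublet eigenvalue $m_D$:

$$m_S^2=\tfrac{128}3\lambda B_0^2,\qquad m_D^2=\tfrac{44}3\lambda B_0^2 .$$

Sections 3–5 hold more generally. We allow $n$ Higgs fields, any positive definite symmetric $\mathcal M$, and field strengths with values in any subspace $T\subset\mathbb R^n$. The case $n=1$, $T=\mathbb R$, $\mathcal M=m$ is the Abelian Higgs model.

To an oriented segment $S$ from $x_-$ to $x_+$, with unit tangent $\hat z$, we attach

$$t=\frac12\int_S\frac{dl'}{|x-x'|},\qquad A=\nabla t\times\hat z,\qquad H=\nabla\partial_zt,\qquad d=x_+-x_- . \tag{2.2}$$

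Then $\operatorname{div}A=0$, $\operatorname{curl}A=H+2\pi\hat z\,\delta_S$ and $\operatorname{div}H=2\pi(\delta_{x_+}-\delta_{x_-})$. Thus $A$ is the Dirac potential of a pair of sources, with string $S$.

A neutral system is described by finitely many strings for each component $i$, and $A_i,H_i,d_i$ denote the sums over those strings. We require $(H_i)$ to be $T$-valued, and then so is $(d_i)$. Moving a string while keeping its ends fixed is a gauge transformation.

For a baryon with quarks at $x_1,x_2,x_3$, component $i$ has one string from $x_k$ to $x_j$, where $(ijk)$ is cyclic. For a meson, components 1 and 2 have opposite strings and component 3 has none.

Write $\mathcal A=A+a$ and $\mathcal B=H+\operatorname{curl}a$, with $a$ taking values in $T$. We regularize the self-energies by deleting the Coulomb field of each source inside a small ball of radius $\delta$ around it. The regularized $H$ is a square-integrable gradient, so it is orthogonal to $\operatorname{curl}a$. By Newton's theorem its energy is the Coulomb interaction $V_C$, plus a constant that does not depend on the positions as long as the balls are disjoint. Dropping the constant, we obtain the static potential

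$$V=V_C+2B_0^2\,U,\qquad U=\inf E, \tag{2.3}$$

$$E=\|D\psi\|^2+M^{-2}\|\operatorname{curl}a\|^2+\tfrac14\|\mathcal Ms\|^2 .$$

Here $D_0=\nabla-iA$ and $D=D_0-ia$. Products of fields are taken componentwise. Norms and scalar products include the sum over components, and a norm without a subscript is the $L^2$ norm.

The infimum runs over all finite-energy fields with $a\in L^6_{\rm loc}$ and $\psi\in H^1_{\rm loc}$ off the strings. We may always pass to the gauge $\operatorname{div}a=0$, $a\in L^6$, in which $\|\nabla a\|=\|\operatorname{curl}a\|$. In this gauge a minimizing sequence is locally bounded in $H^1$ off the strings, so a minimizer exists by weak lower semicontinuity.

We use two standard facts [8]. First, segments have zero $H^1$ capacity, so integration by parts against finite-energy fields produces no term on the strings. Second, the diamagnetic and Sobolev inequalities give

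$$\|w\|_6\le C\|D_0w\|\quad\text{on the Hilbert space}\quad X=\{w\in L^6:\ D_0w\in L^2\}. \tag{2.4}$$

## 3. The massless core

Suppose all strings lie in the ball $|x|\le L$. In Secs. 3–5 we measure lengths in units of $L$ and put $\varepsilon=L\le1$. Then $U=L\inf E_\varepsilon$, where

$$E_\varepsilon=\|D\psi\|^2+(\varepsilon M)^{-2}\|\operatorname{curl}a\|^2+\tfrac14\varepsilon^2\|\mathcal Ms\|^2 . \tag{3.1}$$

Constants depend only on $M$, $\mathcal M$ and the number of strings, and not on the shape of the system.

Let $r=|x|$. Fix a smooth function $0\le\chi\le1$ that vanishes for $r\le3/2$ and equals 1 for $r\ge2$. The multipole expansion of (2.2) gives, for $r\ge2$,

$$A=A^\infty+Q_0+O(r^{-4}),\qquad A^\infty=\frac{d\times x}{2r^3},$$

where $Q_0$ is even in $x$ and homogeneous of degree $-3$.

For each component let $\Psi$ be the unique minimizer of $\|D_0\psi\|^2$ on $\chi+X$. It satisfies

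$$\langle D_0\Psi,D_0w\rangle=0\quad\text{for all }w\in X,$$

and $|\Psi|\le1$ by truncation. We define the *capacity* $c$ of the component by

$$4\pi c=\|D_0\Psi\|^2\le\|D_0\chi\|^2\le C . \tag{3.2}$$

**Lemma 1.** Put $J=-\operatorname{Im}(\bar\Psi D_0\Psi)$. For $r\ge2$,

$$1-|\Psi|^2=\frac{2c}r+\frac{k(x/r)}{r^2}+O(r^{-5/2}),\qquad J=\Big(1-\frac{2c}r\Big)A^\infty+Q+O(r^{-7/2}). \tag{3.3}$$

The spherical mean of $k$ is $-c^2-|d|^2/6$, and $Q$ is even and homogeneous of degree $-3$.

*Proof.* The function $u=1-\Psi$ has $\|u\|_6\le C$. Outside the unit ball it solves

$$-\Delta u=|A|^2(1-u)-2iA\cdot\nabla u .$$

Interior estimates give $|u|+r|\nabla u|\le Cr^{-1/2}$, so the right side is $O(r^{-7/2})$. The multipole expansion for the Poisson equation then gives $u=c'/r+O(r^{-3/2})$, and this may be differentiated once.

Since $A^\infty\cdot x=0$, the right side now equals $|A^\infty|^2+O(r^{-9/2})$. Here $|A^\infty|^2=|d|^2(1-P_2)/6r^4$, with $P_2$ the Legendre polynomial about the axis $d$. Hence

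$$u=\frac{c'}r-\frac{|d|^2}{12r^2}\Big(1+\frac{P_2}2\Big)+\frac{p\cdot x}{r^3}+O(r^{-5/2})$$

for some $p\in\mathbb C^3$, and this too may be differentiated once.

Green's formula gives $\|D_0\Psi\|^2=\lim\oint\bar\Psi\,\partial_r\Psi=4\pi c'$, so $c'=c$ is real. Now (3.3) follows from $1-|\Psi|^2=2\operatorname{Re}u-|u|^2$ and $J=|\Psi|^2A+\operatorname{Im}\nabla u+O(r^{-4})$. ∎

The massless problem has no scale. For a single string we therefore have

$$c=\tfrac12\kappa\,|d| \tag{3.4}$$

with a pure number $\kappa$. The Appendix shows that

$$0.816<\sqrt{2/3}<\kappa<\frac52-\frac{\pi^2}6<0.856 . \tag{3.5}$$

## 4. Convexity and uniqueness for small systems

The functional (3.1) is not convex. We show that for small $\varepsilon$ it is nearly quadratic on every set of bounded energy. Throughout this section $\operatorname{div}a=0$ and $a\in L^6$, and constants may also depend on a fixed energy bound $E_0$.

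**Lemma 2.** If $E_\varepsilon(\psi,a)\le E_0$, then $\|a\|\le C$ and $\|a\|_3\le C\varepsilon^{1/2}$. After each $\psi_i$ is multiplied by a suitable constant phase, $\psi-\chi$ belongs to $X$ and has norm at most $C$.

We call such fields *normalized*.

*Proof.* We work with one component. The energy bound gives $\|\nabla a\|\le C\varepsilon$ and $\|s\|\le C/\varepsilon$. The function $\eta=|\psi|-1$ satisfies $|\eta|\le|s|$ and $|\nabla\eta|\le|D\psi|$, so $\|\eta\|_6\le C$.

Put $\varphi=\chi\psi$ and $\nabla_a=\nabla-ia$. Since $\nabla\chi+i\chi A\in L^2\cap L^3$, we have $\|\nabla_a\varphi\|\le C$. The current $j=\operatorname{Im}(\bar\varphi\nabla_a\varphi)$ obeys the identity

$$\operatorname{curl}(a+j)=\operatorname{Im}\big(\overline{\nabla_a\varphi}\times\nabla_a\varphi\big)+(1-|\varphi|^2)\operatorname{curl}a . \tag{4.1}$$

The right side has $L^1$ norm at most $C$.

Split $j=j_1+j_2$ according to whether $|\varphi|\le2$ or $|\varphi|>2$. Then $\|j_1\|\le C$. Also $\|j_2\|_1\le C$, because $|\varphi|\le2\eta^3$ on the second set. Since $a$ is transverse, the Fourier transform of (4.1) gives

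$$|\hat a(k)|\le|\hat j_1(k)|+C+C/|k| .$$

This is square integrable for $|k|\le1$, and $\|\nabla a\|$ controls the region $|k|\ge1$. Thus $\|a\|\le C$. Interpolation with $\|a\|_6\le C\varepsilon$ gives the $L^3$ bound.

Finally $\|a\psi\|\le\|a\|+\|a\|_3\|\eta\|_6\le C$. Hence $D_0\psi$ and $\nabla\varphi$ are bounded in $L^2$, and $\varphi$ differs from a constant by a function bounded in $L^6$. The constant has modulus one because $\eta\in L^6$. ∎

For $\varepsilon>1$ the same proof applies, with constants that depend on $\varepsilon$.

Now take two normalized fields $(\psi,a)$ and $(\psi',a')$ of energy at most $E_0$. Put $w=\psi'-\psi$ and $b=a'-a$, and define

$$q=s'-s=-2\operatorname{Re}(\bar\psi w)-|w|^2,$$

$$N^2=\|D_0w\|^2+\|b\|^2+(\varepsilon M)^{-2}\|\operatorname{curl}b\|^2+\tfrac14\varepsilon^2\|\mathcal Mq\|^2,$$

$$\Lambda=2\operatorname{Re}\langle D\psi,Dw-ib\psi\rangle+\frac{2\langle\operatorname{curl}a,\operatorname{curl}b\rangle}{(\varepsilon M)^2}+\frac{\varepsilon^2}2\langle\mathcal M^2s,q\rangle . \tag{4.2}$$

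**Lemma 3.** $E_\varepsilon(\psi',a')-E_\varepsilon(\psi,a)=\Lambda+\big(1+O(\varepsilon^{1/2})\big)N^2$.

*Proof.* We have $\|w\|_6\le CN$ and $\|b\|_6\le C\varepsilon N$, and therefore $\|b\|_3\le C\varepsilon^{1/2}N$. The last two terms of (3.1) are exactly quadratic in $b$ and $q$.

The change of the first term is

$$2\operatorname{Re}\langle D\psi,Dw-ib\psi\rangle-2\operatorname{Re}\langle D\psi,ibw\rangle+\|Dw-ib\psi'\|^2 .$$

The middle term is bounded by $C\|b\|_3\|w\|_6\le C\varepsilon^{1/2}N^2$. In the last term write

$$Dw-ib\psi'=(D_0w-i\chi b)-iaw-ib(\psi'-\chi).$$

By Lemma 2 and Hölder's inequality, $aw$, $b(\psi'-\chi)$ and $(1-\chi)b$ have $L^2$ norm $O(\varepsilon^{1/2}N)$. Since $\operatorname{div}b=0$, the remaining cross term is

$$\int\chi\,b\cdot D_0w=-\int w\,b\cdot(\nabla\chi+i\chi A)=O(\varepsilon^{1/2}N^2).$$

Thus $\|Dw-ib\psi'\|^2=\|D_0w\|^2+\|b\|^2+O(\varepsilon^{1/2}N^2)$. ∎

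**Theorem 1.** For sufficiently small $L$ the minimizer is unique, up to gauge transformations and constant phases of the $\psi_i$.

*Proof.* Minimizers have $E_\varepsilon\le E_\varepsilon(\chi,0)\le C$, so both lemmas apply. Let $(\psi,a)$ be a normalized minimizer. Varying $|\psi_i|$ gives, on all of $\mathbb R^3$,

$$\big[(-\Delta+\varepsilon^2\mathcal M^2)s\big]_i=2|D\psi_i|^2+\varepsilon^2s_i(\mathcal M^2s)_i .$$

The right side has $L^1$ norm at most $C$. Convolving with $e^{-\varepsilon\mathcal Mr}/4\pi r$ shows that $s\in L^{6/5}$ and $\|s\|_{3/2}\le C/\varepsilon$.

In particular $\psi\,\mathcal M^2s\in L^{6/5}$, so the Euler–Lagrange equations may be tested with any $w\in X$, as well as with $b$. They cancel all terms of (4.2) except one:

$$\Lambda=-\tfrac12\varepsilon^2\langle\mathcal M^2s,|w|^2\rangle=O(\varepsilon N^2).$$

If $(\psi',a')$ is a second normalized minimizer, Lemma 3 gives $0=(1+O(\varepsilon^{1/2}))N^2$. Hence $N=0$. ∎

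The meson problem is invariant under rotations about its axis. It is also invariant under

$$(\psi_1,\psi_2,\psi_3;\,a_1,a_2,a_3)\to(\bar\psi_2,\bar\psi_1,\bar\psi_3;\,-a_2,-a_1,-a_3).$$

By uniqueness, the ground state of a short meson is axially symmetric and has exactly the color structure assumed in [2,3].

## 5. The screened solution and its energy

We now screen the long-range tails of the core. Regard $c=(c_i)$ as a vector and define

$$y=\frac{e^{-\varepsilon\mathcal Mr}c}r,\qquad h=\frac cr-y,\qquad F(\xi)=(1+\xi)e^{-\xi},$$

$$\psi=(1+h)\Psi,\qquad a=-\big[1-F(\varepsilon Mr)\big]A^\infty . \tag{5.1}$$

The field $a$ is $T$-valued, transverse and odd in $x$. Direct differentiation gives

$$-\Delta h=\varepsilon^2\mathcal M^2y,\qquad -\Delta a=-\varepsilon^2M^2(a+A^\infty). \tag{5.2}$$

With $\beta=\varepsilon^2(1+\varepsilon r)^{-2}$ we have the elementary bounds

$$|h|\le\frac{C\varepsilon}{1+\varepsilon r},\qquad|\nabla h|+|a|\le C\beta,\qquad |s|+(1-|\Psi|^2)\le\frac Cr,$$

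$$\|\beta\|\le C\varepsilon^{1/2},\qquad\|\beta\|_3\le C\varepsilon,\qquad\|y\|_{3/2}\le\frac C\varepsilon,\qquad\|y\|_{6/5}\le\frac C{\varepsilon^{3/2}} .$$

Write $s=2y+\varrho$ and $G=(1+h)^2J-A^\infty$. By Lemma 1, for $r\ge2$,

$$\varrho=\frac k{r^2}+O\Big(r^{-5/2}+\frac{|h|}r\Big),\qquad G=-2yA^\infty+Q+O(r^{-7/2}). \tag{5.3}$$

For $r\le2$ we have $\varrho=O(1/r)$, $\|J\|\le C$ and $A^\infty\in L^{6/5}$. Consequently $\|\varrho\|\le C$ and $\|G\|_{6/5}\le C$.

**The energy of (5.1).** Put $f=1+h$ and use the pointwise identity

$$|D_0(f\Psi)|^2=\operatorname{Re}\big[\overline{D_0\Psi}\cdot D_0(f^2\Psi)\big]+|\Psi|^2|\nabla h|^2 .$$

Since $(f^2-1)\Psi\in X$, the first term integrates to $4\pi\sum c_i$. Therefore

$$\|D\psi\|^2=4\pi\sum_ic_i+\|\Psi\nabla h\|^2+2\langle A^\infty+G,a\rangle+\|\psi a\|^2 .$$

Because $\int\beta^2/r\le C\varepsilon^2$, the factors $\Psi$ and $\psi$ in the two norms may be replaced by 1 with error $O(\varepsilon^2)$. By (5.2),

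$$\|a\|^2+(\varepsilon M)^{-2}\|\operatorname{curl}a\|^2=-\langle A^\infty,a\rangle,\qquad\|\nabla h\|^2=\varepsilon^2\langle h,\mathcal M^2y\rangle .$$

Adding the Higgs potential, we obtain

$$E_\varepsilon=4\pi\sum_ic_i+\varepsilon^2\langle c/r,\mathcal M^2y\rangle+\langle A^\infty,a\rangle+\varepsilon^2\langle\mathcal M^2y,\varrho\rangle+2\langle G,a\rangle+O(\varepsilon^2). \tag{5.4}$$

The integral of $r^4|A_i^\infty|^2$ over angles is $2\pi|d_i|^2/3$, and $\int_0^\infty(1-F)\xi^{-2}d\xi=1$. So the second and third terms are exactly

$$4\pi\varepsilon\,c\cdot\mathcal Mc\qquad\text{and}\qquad-\frac{2\pi}3\varepsilon M\sum_i|d_i|^2 .$$

In the last two terms of (5.4), the ball $r\le2$ and the remainders in (5.3) contribute $O(\varepsilon^2)$. The term $\langle Q,a\rangle$ vanishes by parity. We also have

$$\int_2^\infty y\,dr=c\ln\frac1\varepsilon+O(1),\qquad\int_2^\infty y\,\frac{1-F(\varepsilon Mr)}{r^2}\,dr=\frac{\varepsilon^2M^2}2\,c\ln\frac1\varepsilon+O(\varepsilon^2).$$

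With the mean of $k$ from Lemma 1, the two terms add up to $4\pi\varepsilon^2K\ln(1/\varepsilon)+O(\varepsilon^2)$, where

$$K=\frac{M^2}3\sum_ic_i|d_i|^2-\sum_{i,j}c_i(\mathcal M^2)_{ij}\Big(c_j^2+\frac{|d_j|^2}6\Big). \tag{5.5}$$

**No other field does better by more than $O(\varepsilon^2)$.** The field (5.1) is normalized and has bounded energy. We apply Lemma 3 to it and to a normalized minimizer $(\psi',a')$, and estimate $\Lambda$.

By (5.2), the terms of $\Lambda$ that contain $b$ add up to $2\langle G-sa,b\rangle$. Since $|a|\le C\min(1,r^{-2})$, we have $\|sa\|_{6/5}\le C$. These terms are therefore $O(\|b\|_6)=O(\varepsilon N)$.

Next write $D\psi=fD_0\Psi+\Psi Z$, where $Z=\nabla h-ifa$ and $\operatorname{div}Z=\Delta h-ia\cdot\nabla h$. Then

$$\langle fD_0\Psi,D_0w\rangle=-\langle D_0\Psi,w\nabla h\rangle,\qquad\langle\Psi Z,D_0w\rangle=-\langle Z\cdot D_0\Psi+\Psi\operatorname{div}Z,\,w\rangle .$$

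Except for the term containing $\Delta h$, all of these are $O(\|\beta\|_3\|w\|_6)=O(\varepsilon N)$. The same is true of $\langle D\psi,aw\rangle$. Hence

$$2\operatorname{Re}\langle D\psi,Dw\rangle=2\varepsilon^2\langle\mathcal M^2y,\operatorname{Re}\bar\Psi w\rangle+O(\varepsilon N). \tag{5.6}$$

Since $\varepsilon\|q\|\le CN$ and $\|\varrho\|\le C$, the last term of (4.2) equals

$$-2\varepsilon^2\langle\mathcal M^2y,(1+h)\operatorname{Re}\bar\Psi w\rangle-\varepsilon^2\langle\mathcal M^2y,|w|^2\rangle+O(\varepsilon N). \tag{5.7}$$

The leading parts of (5.6) and (5.7) cancel. The term with $h$ is $O(\varepsilon^3\|y\|_{6/5}N)=O(\varepsilon^{3/2}N)$, and the term with $|w|^2$ is $O(\varepsilon N^2)$. For small $\varepsilon$, Lemma 3 now gives

$$0\ge E_\varepsilon(\psi',a')-E_\varepsilon(\psi,a)\ge\tfrac12N^2-C\varepsilon N\ge-C'\varepsilon^2 .$$

We return to physical units, in which $c_i$ and $d_i$ are lengths of order at most $L$. We have proved the following.

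**Theorem 2.** For any neutral system contained in a ball of radius $L\to0$,

$$U=4\pi\sum_ic_i+4\pi\,c\cdot\mathcal Mc-\frac{2\pi}3M\sum_i|d_i|^2+4\pi K\ln\frac1{ML}+O(L^3), \tag{5.8}$$

with $K$ given by (5.5). The error is uniform in the shape of the system.

The capacity plays the role of the scattering length of a static impurity in a Bose condensate, and the terms of (5.8) that involve $c$ alone have analogues in that problem [9]. The terms containing $d$ come from the gauge field.

## 6. Static potential

Put $\sigma_B=8\pi B_0^2$, the Bogomolny tension [10] of the meson flux tube. Also put

$$\alpha_s=\frac\pi{g^2},\qquad\bar m=\frac{2m_S+m_D}3,\qquad m_B^2=\frac{2m_S^2+m_D^2}3=\frac{100}3\lambda B_0^2 .$$

### Short distances

For a meson, $|d_i|=(R,R,0)$ and $V_C=-4\alpha_s/3R$. Equations (3.4) and (5.8) give

$$
\begin{aligned}
V(R)=-\frac{4\alpha_s}{3R}+\sigma_B\Big\{&\kappa R+\Big(\frac{\kappa^2\bar m}2-\frac M3\Big)R^2\\
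&+\kappa\Big[\frac{M^2}3-\Big(\frac16+\frac{\kappa^2}4\Big)m_B^2\Big]R^3\ln\frac1{MR}+O(R^3)\Big\}.
\end{aligned}\tag{6.1}
$$

At fixed $B_0$, the short-string tension $\kappa\sigma_B$ depends on neither $\lambda$ nor $g$.

In the Abelian Higgs model, the expression in braces with $\bar m=m_B=m$ equals $U/2\pi$. At the Bogomolny point $m=M$ it becomes

$$\frac U{2\pi}=\kappa R+\Big(\kappa^2-\frac23\Big)\Big[\frac{MR^2}2-\frac{\kappa M^2R^3}4\ln\frac1{MR}\Big]+O(R^3). \tag{6.2}$$

By (3.5), $0<\kappa^2-2/3<0.065$, so both corrections to the Coulomb-plus-linear form nearly cancel there. The slope, however, is below $0.856$ of the vortex tension.

For a baryon, $|d_i|=\ell_i$ are the sides of the quark triangle and $V_C=-\frac23\alpha_s\sum_i1/\ell_i$. Use

$$\ell\cdot\mathcal M\ell=m_D\sum_i\ell_i^2+\tfrac13(m_S-m_D)\Big(\sum_i\ell_i\Big)^2$$

and compare (5.8) with (6.1). The result is

$$V_{3q}=\frac12\sum_iV(\ell_i)+\frac{\kappa^2\sigma_B}{12}(m_S-m_D)\sum_i\ell_i(\ell_j+\ell_k-\ell_i)+O\Big(L^3\ln\frac1{ML}\Big). \tag{6.3}$$

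So the $\Delta$-law is exact for the Coulomb and linear terms. By the triangle inequality, the three-body term is positive for any three distinct points. In a model with $m_S=m_D$, the logarithms in (5.8) also match, and the $\Delta$-law holds up to $O(L^3)$.

### Concavity

We adapt to the classical field energy the reflection argument that Bachas used for Wilson loops [11].

Take a minimizer with sources at $z=0$ and $z=R$. Let $\Theta$ be the reflection in a plane $z=z_0$, with $0<z_0<R$. Keep the fields below the plane, and define them above it by

$$\psi(x)=\psi(\Theta x),\qquad\mathcal A(x)=\Theta\mathcal A(\Theta x).$$

Let $A'$ be the Dirac potential of the string from $0$ to $2z_0$. It has the same reflection symmetry. Below the plane, $A-A'$ is smooth and has square-integrable curl, because the two strings differ only above the plane.

The scalar fields and the tangential components of $\mathcal A-A'$ are even under $\Theta$, so no surface term appears in $D\psi$ or in the curl. The new field is therefore admissible for separation $2z_0$.

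Take $\delta<\min(z_0,R-z_0)$. The regularized energy density of Sec. 2 is local, so the new field has twice the energy of the lower half. Treat the upper half in the same way and add the two results. The self-energy constants cancel, and we obtain

$$V(2z_0)+V(2R-2z_0)\le2V(R). \tag{6.4}$$

Thus $V$ is midpoint concave. It is also locally bounded below, since $V\ge V_C$, and so it is concave.

### Bounds at all distances

Let $U_1(R;m)$ be the value of $U$ for one string of length $R$ in the Abelian Higgs model. Discarding component 3 and the constraint on $a$ gives $U\ge2U_1(R;m_D)$. The trial fields $(\psi,\bar\psi,1;a,-a,0)$ give $U\le2U_1(R;m_B)$. It remains to bound $U_1$.

*Lower bound.* By truncation we may assume $|\psi|\le1$. Then $j=\operatorname{Im}(\bar\psi D\psi)$ lies in $L^2$, and $a\in L^2$ by Lemma 2. The analogue of (4.1) is

$$\operatorname{curl}(a+j)=\operatorname{Im}(\overline{D\psi}\times D\psi)+s\operatorname{curl}a+sH-H .$$

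It holds across the string, which has zero capacity.

Integrate the $z$-component over a slab containing both sources, and then let the slab grow. The left side integrates to zero, and $H_z$ integrates to $-2\pi R$. Moreover $H_z=\partial_z\Phi$, where

$$\Phi=\frac1{2|x-x_-|}-\frac1{2|x-x_+|},\qquad\|\Phi\|^2=\pi R .$$

Integrating $sH_z$ by parts and using $|\partial_zs|\le2|D_z\psi|$, we find

$$2\pi R\le\|D_\perp\psi\|^2+\|s\|\,\|\operatorname{curl}a\|+2\|\Phi\|\,\|D_z\psi\| .$$

Multiply by $\theta=\min(1,m/M)$ and apply Young's inequality to the last two terms. This gives $2\pi\theta R\le E+\theta^2\pi R$, so that

$$U_1\ge\pi\theta(2-\theta)R .$$

*Upper bound.* We use a three-dimensional form of the Taubes equation, of the kind known from composite BPS solitons [12]. Let $\gamma(u)=\frac12(1-e^{-2|u|})\operatorname{sgn}u$, and let $\Gamma$ be its primitive with $\Gamma(0)=0$. Then $\gamma^2/2\le\Gamma\le u^2/2$.

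Minimize the convex functional

$$\int\Big[\tfrac12|\nabla v|^2+M^2\,\Gamma(t-v)\Big]\quad\text{over }v\in L^6,\ \nabla v\in L^2 .$$

It is finite when $t-v$ is the Yukawa potential of the segment, so a minimizer exists. The minimizer satisfies $-\Delta v=M^2\gamma(t-v)\in L^2\cap L^\infty$. Hence $v$ is $C^1$ and vanishes at infinity.

The function $u=t-v$ is superharmonic wherever it is negative, so $u\ge0$. With $s=1-e^{-2u}$ it solves

$$-\Delta u+\tfrac12M^2s=2\pi\delta_S .$$

Test this equation with $\min\{(s-1/k)_+,\,1-2/k\}$, which has compact support and is constant near $S$. Letting $k\to\infty$ gives

$$2\|e^{-u}\nabla u\|^2+\tfrac12M^2\|s\|^2=2\pi R .$$

Now take $\psi=e^{-u}$ and $a=-\nabla v\times\hat z$, so that $A+a=\nabla u\times\hat z$. Then $\|D\psi\|^2\le2\|e^{-u}\nabla u\|^2$. Since $\operatorname{curl}a$ is the transverse part of $\hat z\,\Delta v$, we also have $\|\operatorname{curl}a\|\le\frac12M^2\|s\|$. Therefore

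$$U_1\le2\pi R+\tfrac14(m^2-M^2)\|s\|^2\le\pi R\,\big[1+\max(1,m^2/M^2)\big].$$

Combining these bounds with (6.4), we arrive at the following.

**Theorem 3.** The meson potential is concave on $(0,\infty)$. With $\theta=\min(1,m_D/M)$, for every $R>0$,

$$\frac{\theta(2-\theta)}2\,\sigma_BR\ \le\ V(R)+\frac{4\alpha_s}{3R}\ \le\ \frac{1+\max(1,m_B^2/M^2)}2\,\sigma_BR . \tag{6.5}$$

Consequently the force $V'(R)$, understood as a one-sided derivative, decreases monotonically to a finite positive tension $\sigma_\infty=\lim V(R)/R$.

The reflection and the trial fields both preserve the color ansatz of [3]. Theorem 3 therefore also holds if that ansatz is imposed at all distances.

For the Abelian Higgs model at $m=M$, the bounds read $\pi R\le U_1\le2\pi R$. The Cornell potential with the Bogomolny tension is then an upper bound at every separation.

## 7. Summary and discussion

We have studied the static energy of the dual gauge model without linearizing its field equations. The potential is concave and grows linearly, so the term $R\ln\tilde\mu R$ of (1.1) is absent and no auxiliary scale enters. A logarithm does occur, but at short distances and at order $R^3$, with the coefficient given in (6.1).

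The short string of [7] is the solution $\Psi$ of a massless linear problem, and its energy is a capacity. This explains why its tension is independent of the Higgs masses. Those masses first enter at order $R^2$. A fit over a finite range of $R$ can absorb that term into the slope, which may account for the mass dependence reported in [7].

In a baryon each monopole field sees only two of the three quarks. This produces the $\Delta$-law at short distances, a behavior also reported in lattice gauge theory [13]. The leading deviation (6.3) measures the splitting between the singlet and doublet Higgs masses.

All our results concern the classical theory in its Cartan sector. Uniqueness is proved only for small systems. The number $\kappa$ and the tension $\sigma_\infty$ are enclosed by explicit bounds and are not evaluated in closed form.

## 8. Appendix

We prove (3.5). For a single string, uniqueness makes $\Psi$ invariant under rotations about the axis. It is also invariant under complex conjugation combined with reflection in a plane through the axis. Thus $\Psi$ is a real function $f$ of the prolate spheroidal coordinates $\xi>1$, $|\eta|\le1$, and $t=\operatorname{arcoth}\xi$.

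Put $\tau=\tanh^2t$, and let $\langle\cdot\rangle$ denote the average over $\eta$. Then

$$\kappa=\min\int_0^\infty\Big\langle f_t^2+\frac{1-\eta^2}{\sinh^2t}f_\eta^2+pf^2\Big\rangle dt,\qquad p=\frac{|A|^2}{|\nabla t|^2}=\frac{1-\eta^2}{1-\tau\eta^2}, \tag{8.1}$$

with $f=1$ at $t=0$, which is spatial infinity.

*Upper bound.* Take $f=e^{-t}$. It does not solve the Euler equation, so the resulting inequality is strict. Since $\langle1-p\rangle=(\xi^2-1)(\xi t-1)$,

$$\kappa<1-\int_1^\infty(\xi t-1)\frac{\xi-1}{\xi+1}\,d\xi .$$

The integrand equals

$$\frac{2t}{\xi+1}+\frac d{d\xi}\Big[\frac{(\xi-1)(\xi-3)\,t-\xi}2\Big].$$

The first term integrates to $\int_0^\infty4t\,(e^{2t}-1)^{-1}dt=\pi^2/6$. The second integrates to $-2+\frac12=-\frac32$. Hence $\kappa<5/2-\pi^2/6$.

*Lower bound.* Let $z(t,\eta)$ vanish at $\eta=\pm1$. Completing a square and integrating by parts in $\eta$ gives

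$$\Big\langle\frac{1-\eta^2}{\sinh^2t}f_\eta^2+pf^2\Big\rangle\ge\langle\mu f^2\rangle,\qquad\mu=p+z_\eta-\frac{z^2\sinh^2t}{1-\eta^2}.$$

Choose $z=-\nu(1-\tau)\eta p$ with $\nu=(2+\tau)/6$, and put $\bar p=1-p$. Then

$$\mu=p-\nu(1-\tau)p+2\nu\bar p\,\big[\bar p+(1-\tau)p\big]-\nu^2\tau p\bar p .$$

Using $p+\bar p=1$, this becomes

$$\mu-\frac23=\frac\tau{36}\Big[6(1+\tau)p^2-(10+10\tau+\tau^2)\,p\bar p+12\bar p^2\Big].$$

The quadratic form in brackets is positive definite for $0\le\tau\le1$, because

$$(10+10\tau+\tau^2)^2\le\Big(\frac{21}2\Big)^2(1+\tau)^2<288(1+\tau).$$

So $\mu>2/3$ for $t>0$. For the minimizer of (8.1) we conclude that

$$\kappa>\int_0^\infty\Big\langle f_t^2+\frac23f^2\Big\rangle dt\ge\sqrt{\frac23}\,\big\langle f(0,\eta)^2\big\rangle=\sqrt{\frac23}.$$

## References

[1] Y. Nambu, Phys. Rev. D 10 (1974) 4262; S. Mandelstam, Phys. Rep. 23 (1976) 245; G. 't Hooft, Nucl. Phys. B 190 (1981) 455.

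[2] M. Baker, J.S. Ball and F. Zachariasen, Phys. Rev. D 51 (1995) 1968; M. Baker, J.S. Ball, N. Brambilla, G.M. Prosperi and F. Zachariasen, Phys. Rev. D 54 (1996) 2829.

[3] G.A. Kozlov and M. Baldicchi, *A dual gauge model with confinement*, hep-ph/0006013.

[4] H. Suganuma, S. Sasaki and H. Toki, Nucl. Phys. B 435 (1995) 207; F.V. Gubarev, M.I. Polikarpov and V.I. Zakharov, Phys. Lett. B 438 (1998) 147.

[5] J.S. Ball and A. Caticha, Phys. Rev. D 37 (1988) 524; S. Maedan, Y. Matsubara and T. Suzuki, Prog. Theor. Phys. 84 (1990) 130.

[6] S. Kamizawa, Y. Matsubara, H. Shiba and T. Suzuki, Nucl. Phys. B 389 (1993) 563; Y. Koma, E.-M. Ilgenfritz, T. Suzuki and H. Toki, hep-ph/0011165.

[7] F.V. Gubarev, M.I. Polikarpov and V.I. Zakharov, *Short strings in the Abelian Higgs model*, hep-th/9812030; see also hep-ph/9908292.

[8] E.H. Lieb and M. Loss, *Analysis*, 2nd ed., AMS (2001); L.C. Evans and R.F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC (1992).

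[9] R.S. Christensen, J. Levinsen and G.M. Bruun, Phys. Rev. Lett. 115 (2015) 160401.

[10] E.B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.

[11] C. Bachas, Phys. Rev. D 33 (1986) 2723.

[12] C.H. Taubes, Commun. Math. Phys. 72 (1980) 277; Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, Phys. Rev. D 71 (2005) 065018.

[13] C. Alexandrou, Ph. de Forcrand and O. Jahn, *The ground state of three quarks*, hep-lat/0209062.
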